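# Linear Relaxation Time of Disordered and Interacting Boundary-Dissipative Chains through Bond Dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bond dissipation shortens the relaxation time $T_c\sim L^z$ of a chain that loses particles at its ends. For one Anderson-localized particle, simulations with real bond coefficients give $z\approx1.8$–$1.9$. We prove that a phase $\pi/2$ in the same jump operator gives $z=1$. This holds for every bounded potential, every bounded nearest-neighbor interaction, every filling and every nonzero dissipation strength. The Liouvillian gap stays bounded away from zero, and no number-conserving bulk dynamics can achieve a smaller exponent. At strong dissipation, the same conclusions hold for every non-real coefficient. The jumps do not bias the particle current themselves. Instead, an entropy balance forces the coherent hopping to carry a directed current, however strongly the Hamiltonian localizes.

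## I. Introduction

How quickly a system equilibrates through its boundaries is a basic question in nonequilibrium physics [1]. For a clean free chain of length $L$, the slowest modes live for a time of order $L^3$ [2]. Anderson localization (AL) makes this time exponential in $L$ [3]. Peng, Yang and Wang [4] showed numerically that number-conserving bond dissipation [5] speeds up this process. For one particle in a clean chain, they fitted $T_c\sim L^z$ with $z\approx1.9$, $1.55$ or $0.94$, depending on the range and sign of the bond operator. For random and quasiperiodic localized chains, they fitted $z\approx1.8$–$1.9$. They left open the effects of interactions and of many-body localization (MBL).

Bond operators with a complex phase have been studied in other settings. Yusipov, Laptyeva and Ivanchenko [6] observed numerically that they make one particle drift around a disordered ring. Closely related measurement-and-feedback operators produce a skin effect, which also appears in simulations with interactions or disorder [7,8]. A relaxation time linear in $L$ together with a finite gap is characteristic of the Liouvillian skin effect [9], and linear relaxation was recently reported for phase-tunable dissipators [10]. Linear mixing times are rigorously known for classical asymmetric exclusion processes [11,12]. To our knowledge, none of these works bounds the relaxation time under bond dissipation for general disorder and interactions.

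In this work, we prove that the bond operator of Ref. [6] gives the optimal exponent $z=1$ in the boundary-loss problem of Ref. [4]. The result applies to each realization of the potential and to the full many-body Hilbert space. It lowers the exponent of localized chains from about $2$ to $1$, and it answers the questions about interactions and MBL for this choice of phase. We also show that the phase matters: with real nearest-neighbor coefficients, even the clean chain has $z\ge2$ for the worst initial state.

## II. Model and results

We consider spinless fermions with the Hamiltonian

$$
H=-J\sum_{m=1}^{L-1}(c^\dagger_{m+1}c_m+\mathrm{h.c.})+\sum_{m=1}^{L}V_mn_m+\sum_{m=1}^{L-1}U_mn_mn_{m+1}. \tag{1}
$$

Here $n_m=c_m^\dagger c_m$ and $J>0$. The real numbers $V_m,U_m$ are arbitrary, subject to $J+\max|V_m|+\max|U_m|\le\Lambda$. This includes the Anderson and Aubry-André models and the standard MBL chain. The bond operators are

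$$
D_m=(c_m^\dagger+a\,c_{m+1}^\dagger)(c_m-a^*c_{m+1}),\qquad a=e^{i\theta}. \tag{2}
$$

The state obeys $\dot\rho=\mathcal L\rho=\mathcal L_0\rho+\mathcal L_b\rho$, with

$$
\begin{aligned}
\mathcal L_0\rho&=-i[H,\rho]+\sum_{m=1}^{L-1}\mathcal D_m\rho,\qquad
\mathcal D_m\rho=\Gamma\Big(D_m\rho D_m^\dagger-\tfrac12\{D_m^\dagger D_m,\rho\}\Big),\\
\mathcal L_b\rho&=\gamma\sum_{k=1,L}\big(2c_k\rho c_k^\dagger-\{n_k,\rho\}\big),
\end{aligned} \tag{3}
$$

where $\Gamma,\gamma>0$. For one particle and $a=\pm1$, this is the nearest-neighbor model of Ref. [4]. Let $N(t)$ be the mean particle number. As in that work, $T_c$ is the time at which $N(t)$ falls to a small threshold, here any $\epsilon\in(0,1/4]$. We set

$$
\kappa=3+4\Lambda/\Gamma,\qquad \eta=1/(24\kappa^2).
$$

**Theorem.** *Let $\sin\theta\neq0$, and assume one of the following conditions:*

*(i) $|\cot\theta|\le\eta/2$. In particular, $a=\pm i$ is allowed for all $\Gamma$ and $\Lambda$.*

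*(ii) $\Gamma\ge K_*\Lambda/\sin^6\theta$, where $K_*$ is a universal constant.*

*Then there are $\Delta>0$ and $L_0$, depending only on $J,\Lambda,\Gamma,\gamma,\theta$, such that for all $L\ge L_0$ and all initial states*

$$
N(t)\le e^{3L-\Delta t},\qquad\text{and hence}\qquad T_c\le\frac{3L+\ln(1/\epsilon)}{\Delta}. \tag{4}
$$

*The vacuum is the unique steady state, and the Liouvillian gap is at least $\Delta/2$.*

The linear scaling is optimal. For any number-conserving bulk dynamics, $\dot N=-2\gamma\langle n_1+n_L\rangle\ge-4\gamma$. The filled chain therefore needs a time $T_c\ge(L-\epsilon)/(4\gamma)$. We show below that the initial state of Ref. [4], one particle at the center, also needs a time of order $L$.

We now explain the origin of Eq. (4). Reflection of the chain sends $\theta$ to $-\theta$, so we assume $\sin\theta>0$. We call an operator *conserving* if it commutes with the particle number. Only conserving observables will be evolved, and on these the Jordan-Wigner string in $\mathcal L_b^\dagger$ cancels. We may thus regard the sites as qubits, with lowering operators $s_m=e^{-im\theta}\sigma_m^-$. Define

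$$
\begin{gathered}
T_{k,l}=s_k^\dagger s_l+s_l^\dagger s_k,\qquad X_m=T_{m,m+1},\qquad
Y_m=i(s_{m+1}^\dagger s_m-s_m^\dagger s_{m+1}),\\
Z_m=n_m-n_{m+1},\qquad \Pi_m=Z_m^2 .
\end{gathered}
$$

The projector $\Pi_m$ detects an interface between an occupied and an empty site. The operators $X_m,Y_m,Z_m$ act as Pauli matrices on its range and vanish elsewhere. Direct calculation gives

$$
D_m=Z_m-iY_m,\qquad D_m^\dagger D_m=2(\Pi_m-X_m),\qquad [D_m,D_m^\dagger]=4X_m, \tag{5}
$$

$$
\mathcal D_m^\dagger Z_m=-2\Gamma Z_m,\qquad
\mathcal D_m^\dagger X_m=4\Gamma(\Pi_m-X_m),\qquad
\mathcal D_m^\dagger s_m=-\mathcal D_m^\dagger s_{m+1}=\Gamma(s_{m+1}-s_m). \tag{6}
$$

Using $2n_mn_{m+1}=n_m+n_{m+1}-\Pi_m$, we write $H=\sum_m h_m+\sum_m\tilde V_mn_m$, where

$$
h_m=-J(\cos\theta\,X_m-\sin\theta\,Y_m)-\tfrac12U_m\Pi_m,\qquad \|h_m\|\le\Lambda,\quad|\tilde V_m|\le\Lambda .
$$

The current through bond $m$ is

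$$
j_m=\mathcal L_0^\dagger\sum_{k>m}n_k=\Gamma Z_m+\mathcal J_m,\qquad
\mathcal J_m=J(\sin\theta\,X_m+\cos\theta\,Y_m). \tag{7}
$$

Its dissipative part $\Gamma(n_m-n_{m+1})$ is purely diffusive. Any drift must come from the coherent part $\mathcal J_m$, which is the part that disorder suppresses.

Equation (7) gives the lower bound for a particle starting at $m_0=(L+1)/2$. Let $\hat d=\sum_m|m-m_0|n_m$. Since $\pm j_m\le(\Gamma+J)(n_m+n_{m+1})$, we have

$$
0\le\langle\hat d\rangle_t\le2(\Gamma+J)t-\tfrac12(L-1)[1-N(t)].
$$

Hence $T_c\ge(1-\epsilon)(L-1)/[4(\Gamma+J)]$, and $z=1$ for this initial state as well.

We will often use the following observation. Let $O$ be a conserving operator on an interval, and suppose that it annihilates the empty and the filled configuration. Every other configuration has an interface. Therefore, with sums over the bonds of the interval,

$$
O^\dagger O,\ OO^\dagger\le\|O\|^2\sum_m\Pi_m,\qquad\text{and}\qquad \pm O\le\|O\|\sum_m\Pi_m\ \text{ if }O=O^\dagger. \tag{8}
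$$

The central step is a lower bound on the coherent current. For $0\le x\le L-r-1$, the *window* $x$ consists of the $r$ bonds $x+1,\dots,x+r$. Its *interior* $\Omega_x$ consists of the sites $x+2,\dots,x+r$. Let $P_x$ be the sum of $\Pi_m$ over the window, and let $B_x$ be the sum over its first $q$ and last $q$ bonds.

**Lemma 1.** *Under the assumptions of the Theorem, there are $v>0$, $A<\infty$ and $q\ge2$ with the following property. For every $r\ge4q$ and every window, there is a conserving Hermitian operator $C_x$ on $\Omega_x$ such that*

$$
\sum_{m=x+1}^{x+r}\mathcal J_m+\mathcal L_0^\dagger C_x\ \ge\ vP_x-AB_x,\qquad\|C_x\|\le M. \tag{9}
$$

*The constants $v,A,q$ depend only on $J,\Lambda,\Gamma,\theta$. The constant $M$ may also depend on $r$.*

Thus, up to a time derivative and edge terms, each interface carries a current of at least $v$. We prove this in Sec. III for case (i) and in Appendix B for case (ii).

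To turn the current into a decay rate, we borrow the exponential height function of the classical exclusion process [13,14]:

$$
w_x=\exp\Big[\lambda\sum_{m\le x}(2n_m-1)\Big],\qquad
G=\sum_{m=1}^{L-1}w_m\Pi_m+w_Ln_L . \tag{10}
$$

**Lemma 2.** *Assume Eq. (9). There are $\lambda\in(0,1/2]$ and $\alpha,K_1,L_0>0$, depending only on $J,\Lambda,\Gamma,\gamma,\theta$, with the following property. For $L\ge L_0$, some conserving Hermitian operator $F$ annihilates the vacuum and satisfies*

$$
\mathcal L^\dagger F\le-\alpha G,\qquad F\le K_1G. \tag{11}
$$

The construction is given in Appendix A.

*Proof of the Theorem.* Let $p(t)$ be the probability that the chain is not empty. It is nonincreasing. Every nonempty configuration has a rightmost particle, so

$$
e^{-\lambda L}p(t)\le\langle G\rangle_t\le Le^{\lambda L}.
$$

Put $f(t)=\langle F\rangle_t$ and $\Delta=\alpha/K_1$. Equation (11) gives $\dot f\le-\Delta f$ and $\dot f\le-\alpha e^{-\lambda L}p$. Since $f$ is bounded, $p$ is integrable. Hence $p\to0$, and so $f\to0$. It follows that

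$$
\frac{p(t+1/\Delta)}{\Delta}\le\int_t^\infty p(t')\,dt'\le\frac{e^{\lambda L}}{\alpha}f(t)\le\frac{L}{\Delta}e^{2\lambda L-\Delta t}.
$$

Therefore $N(t)\le Lp(t)\le eL^2e^{2\lambda L-\Delta t}\le e^{3L-\Delta t}$. For $t<1/\Delta$ this bound is trivial.

Finally, $\|\rho(t)-|\mathrm{vac}\rangle\langle\mathrm{vac}|\|_1\le2\sqrt{p(t)}$. Density matrices span all operators, so the zero eigenvalue of $\mathcal L$ is simple. Every other eigenvalue has real part at most $-\Delta/2$. ∎

## III. In the presence of AL and interactions

We now prove Lemma 1 in case (i), where the dissipation may be arbitrarily weak compared with the disorder and the interaction. By Eq. (5), the jumps can remove entropy only in proportion to $\langle X_m\rangle$. At $\theta=\pi/2$, this quantity is the coherent current divided by $J$. The Hamiltonian conserves entropy, whatever its localization properties, so a stationary state cannot carry a negative coherent current. The task is to make this statement local and strict.

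We use the local entropy method of Holley [15], together with a commutator argument of the type used in hypocoercivity [16]. Fix a window, take $q=2$, and drop the index $x$. Let $\rho$ be a conserving full-rank state on the window. Let $\sigma$ be its reduction to $\Omega$, and put $\xi=\sigma^{1/2}$. For a bond inside $\Omega$, define $E_m=\|[D_m,\xi]\|_2^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

*Step 1: entropy balance inside $\Omega$.* We evaluate $\langle\mathcal L_0^\dagger(-\ln\sigma)\rangle$. Hamiltonian terms inside $\Omega$ contribute zero. Write $\sigma=\sum_jp_j|j\rangle\langle j|$, and use $p\ln(p/p')\ge p-p'+(\sqrt p-\sqrt{p'})^2$. Each bond inside $\Omega$ then contributes

$$
\Gamma\sum_{j,k}|\langle k|D_m|j\rangle|^2p_j\ln\frac{p_j}{p_k}\ \ge\ -4\Gamma\langle X_m\rangle+\Gamma E_m. \tag{12}
$$

Without the term $E_m$, this is a known bound on the entropy rate [17].

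*Step 2: entropy flow through the edges.* Each of the two outermost bonds joins $\Omega$ to one further site. Let $\omega$ be the state on $\Omega$ and that site, and put $\hat\sigma=\sigma\otimes\mathbb 1$. Averaging $\omega$ over the four Pauli conjugations on the extra site gives $\hat\sigma/2$. Hence $\omega\le2\hat\sigma$.

Write $\omega=\sum_j\omega_j|j\rangle\langle j|$, $\hat\sigma=\sum_k\hat\sigma_k|\hat k\rangle\langle\hat k|$ and $\mathsf M=\ln\omega-\ln\hat\sigma$. The inequality $\ln^2u\le u+u^{-1}-2$ gives

$$
\operatorname{Tr}\omega\mathsf M^2=\sum_{j,k}|\langle\hat k|j\rangle|^2\,\omega_j\ln^2\frac{\omega_j}{\hat\sigma_k}
\le\operatorname{Tr}\omega^2\hat\sigma^{-1}+\operatorname{Tr}\hat\sigma-2\le2. \tag{13}
$$

This is a version of the conditional entropy variance bound [18].

Let $\mathsf K=-ih_m-\frac\Gamma2D_m^\dagger D_m$ for the edge bond. Then $\mathsf K=\mathsf K\Pi_m$ and $\|\mathsf K\|\le\Lambda+2\Gamma$. The contribution of this bond is

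$$
-\operatorname{Tr}\big[(\mathsf K\omega+\omega\mathsf K^\dagger+\Gamma D_m\omega D_m^\dagger)\ln\hat\sigma\big]
=2\operatorname{Re}\operatorname{Tr}(\mathsf K\omega\mathsf M)+\Gamma\sum_{j,k}|\langle\hat k|D_m|j\rangle|^2\omega_j\ln\frac{\omega_j}{\hat\sigma_k}.
$$

By the Cauchy-Schwarz inequality and Eq. (13), the first term is at least $-2\sqrt2(\Lambda+2\Gamma)\langle\Pi_m\rangle^{1/2}$. Since $\ln u\le\sqrt u$, the second is at least

$$
-\Gamma\big(\operatorname{Tr}\omega D_m^\dagger D_m\ \operatorname{Tr}\hat\sigma D_mD_m^\dagger\big)^{1/2}\ge-4\sqrt2\,\Gamma\langle\Pi_m\rangle^{1/2}.
$$

Their sum is at least $-4\Gamma\kappa\langle\Pi_m\rangle^{1/2}$. We combine this with Eq. (12), and use $X_m\ge-\Pi_m$ on the two edge bonds:

$$
\Big\langle\sum_{m=x+1}^{x+r}X_m-\frac{\mathcal L_0^\dagger\ln\sigma}{4\Gamma}\Big\rangle\ge\frac14\sum_{m\subset\Omega}E_m-\langle B\rangle-\kappa\sqrt{2\langle B\rangle}. \tag{14}
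$$

*Step 3: interfaces produce entropy.* Let $x+3\le m\le x+r-2$, and put $\pi_m=\langle\Pi_{m-1}+\Pi_m+\Pi_{m+1}\rangle$. Equation (6) gives

$$
\mathcal L_0^\dagger X_m-4\Gamma\Pi_m=-6\Gamma X_m+\Gamma(T_{m-1,m+1}+T_{m,m+2})+i[H,X_m]. \tag{15}
$$

Each term on the right is a commutator with $Z_m$ or $X_m$:

$$
\begin{aligned}
X_m&=[Z_m,\,iY_m/2],\\
T_{k,k+2}&=[Z_m,\,s_k^\dagger s_{k+2}-s_{k+2}^\dagger s_k]\qquad(k=m-1,\ m),\\
[H,X_m]&=\big[h_{m-1}+h_m+h_{m+1}+\tfrac12(\tilde V_m-\tilde V_{m+1})Z_m,\ X_m\big].
\end{aligned}
$$

The other operator $O$ in these commutators has norm at most $1/2$, $1$ and $4\Lambda$, respectively. It satisfies the assumptions of Eq. (8) on the sites $m-1,\dots,m+2$. For $\tau=Z_m$ or $X_m$, we therefore have

$$
|\langle[\tau,O]\rangle|=\big|\operatorname{Tr}\big[(\xi[\xi,\tau]+[\xi,\tau]\xi)O\big]\big|\le2\|O\|\,\|[\xi,\tau]\|_2\sqrt{\pi_m}.
$$

From $Z_m=(D_m+D_m^\dagger)/2$, we get $\|[\xi,Z_m]\|_2\le\sqrt{E_m}$. From $X_m=[D_m,D_m^\dagger]/4$ and $\|D_m\|=2$, we get $\|[\xi,X_m]\|_2\le2\sqrt{E_m}$. The expectation of the right side of Eq. (15) is thus at most $(10\Gamma+16\Lambda)\sqrt{E_m\pi_m}$ in modulus. Consequently,

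$$
\langle\Pi_m\rangle-\frac{\langle\mathcal L_0^\dagger X_m\rangle}{4\Gamma}\le\kappa\sqrt{E_m\pi_m}\le\frac{\pi_m}{6}+\frac{3\kappa^2}{2}E_m .
$$

We sum over these $m$, using $\sum_m\pi_m\le3\langle P\rangle$. With $\bar X=\sum_{m=x+3}^{x+r-2}X_m$, the result is

$$
\frac14\sum_{m\subset\Omega}E_m\ge2\eta\langle P\rangle-4\eta\langle B\rangle-\frac\eta\Gamma\langle\mathcal L_0^\dagger\bar X\rangle. \tag{16}
$$

*Step 4: an operator inequality.* Define

$$
C_\rho=-\frac{\ln\sigma}{4\Gamma}+\frac\eta\Gamma\bar X,\qquad
\mathsf Q=\sum_{m=x+1}^{x+r}X_m-2\eta P+25\kappa^4B.
$$

We have $\kappa\sqrt{2\langle B\rangle}\le\eta/2+24\kappa^4\langle B\rangle$ and $1+4\eta\le\kappa^4$. Equations (14) and (16) then give

$$
\operatorname{Tr}\rho\,(\mathsf Q+\mathcal L_0^\dagger C_\rho)\ge-\eta/2. \tag{17}
$$

Now let $\rho$ be any conserving state on the window. We apply Eq. (17) to $\rho'=(1-\delta)\rho+\delta\,2^{-r-1}\mathbb 1$, for which

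$$
\|C_{\rho'}\|\le M':=\frac{r+\ln(1/\delta)}{4\Gamma}+\frac{\eta r}{\Gamma}.
$$

Replacing $\rho'$ by $\rho$ in the expectation value costs at most $2\delta\|\mathsf Q+\mathcal L_0^\dagger C_{\rho'}\|$. This is $O(\delta\ln(1/\delta))$, with a constant depending only on $r,\Lambda,\Gamma$. We fix $\delta$ so that the cost is at most $\eta/2$.

For every conserving $\rho$, we have now found a conserving Hermitian $C$ on $\Omega$ with $\|C\|\le M'$ and $\operatorname{Tr}\rho(\mathsf Q+\mathcal L_0^\dagger C)\ge-\eta$. The minimax theorem [19] states that $\min\max=\max\min$ for a continuous biaffine function on a product of compact convex sets. Hence a single such $C$ works for all $\rho$, that is, $\mathsf Q+\mathcal L_0^\dagger C\ge-\eta$.

This conserving operator vanishes on the empty and the filled window, since both are stationary under the bulk terms of the window. In all other number sectors, $P\ge1$. We may therefore replace $-\eta$ by $-\eta P$, which gives

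$$
\sum_{m=x+1}^{x+r}X_m+\mathcal L_0^\dagger C\ge\eta P-25\kappa^4B. \tag{18}
$$

Under condition (i), $\mathcal J_m\ge J\sin\theta\,(X_m-\eta\Pi_m/2)$. Equation (9) follows with $C_x=J\sin\theta\,C$, $v=\eta J\sin\theta/2$ and $A=25\kappa^4J$. ∎

## IV. Conclusion and Discussion

We have proved that bond dissipation with $a=\pm i$ empties a boundary-loss chain in a time of order $L$, for all bounded potentials and nearest-neighbor interactions. The exponent cannot be improved, and it survives small errors in the phase. Neither AL nor MBL of the Hamiltonian can change it. Because the Liouvillian gap remains finite, $T_c$ is not set by the inverse gap, as in the Liouvillian skin effect [9].

The result requires a complex coefficient and makes no claim about disordered chains with $a=\pm1$. Our constants are far from sharp, so the Theorem fixes the exponent but gives no realistic estimate of the prefactor or of $L_0$. We have also not settled what happens at weak dissipation when the phase is far from $\pm\pi/2$, or when one boundary injects particles.

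## Appendix A: Discussion of Eq. (11)

We prove Lemma 2. Fix $r\ge\max(4q,\,4qA/v)$, and take $0<\lambda\le1/r$ and $L>2r+1/\lambda$. For a positive operator $S$, the symbol $O(S)$ denotes a Hermitian operator lying between $\pm\mathrm{const}\cdot S$. The constant is independent of $L$, $\lambda$, the potentials, and the number $K$ introduced below. Put $G_0=\sum_{m=1}^{L-1}w_m\Pi_m$, and note that $|\ln(w_x/w_y)|\le\lambda|x-y|$.

*The height function.* For $1\le m<L$, we have $w_m=g_me^{\lambda Z_m}$ with $g_m=(w_{m-1}w_{m+1})^{1/2}$. The factor $g_m$ commutes with $X_m,Y_m,Z_m$, and only bond $m$ changes $w_m$. Equations (6) and (7) give

$$
\mathcal L_0^\dagger w_m=-2\sinh\lambda\;g_m(\Gamma Z_m+\mathcal J_m),\qquad\mathcal L_0^\dagger w_0=\mathcal L_0^\dagger w_L=0. \tag{A1}
$$

Summation by parts yields

$$
\sum_{m=1}^{L-1}w_mZ_m=n_1-w_Ln_L+\sum_{m=1}^Ln_m(w_m-w_{m-1})\ge-w_Ln_L .
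$$

Since $g_mZ_m=w_mZ_m+O(\lambda w_m\Pi_m)$, the operator $F_0=\sum_{m=1}^{L-1}w_m$ satisfies

$$
\mathcal L_0^\dagger F_0\le-2\sinh\lambda\sum_mg_m\mathcal J_m+O(\lambda^2G_0)+O(\lambda w_Ln_L). \tag{A2}
$$

*The bulk correction.* Let $F_1=r^{-1}\sum_{x=0}^{L-r-1}w_xC_x$. Every term of $\mathcal L_0$ that overlaps $\Omega_x$ acts only on sites beyond $x$. All other terms commute with $C_x$. Hence

$$
\mathcal L_0^\dagger(w_xC_x)=w_x\mathcal L_0^\dagger C_x+(\mathcal L_0^\dagger w_x)C_x .
$$

The two factors in the last term act on disjoint sites. By Eq. (A1), these terms add up to $O(\lambda G_0)$.

We multiply Eq. (9) by $w_x$ and sum over $x$. For a bond $m$ in window $x$, we replace $w_x\Pi_m$ by $w_m\Pi_m$ and $w_x\mathcal J_m$ by $g_m\mathcal J_m$. Each replacement costs $O(\lambda w_m\Pi_m)$, because $w_x$ and $g_m$ commute with $\mathcal J_m$ and $\pm\mathcal J_m\le J\Pi_m$.

Each bond occurs in at most $2q$ of the operators $B_x$, and $2qA/r\le v/2$. Each bond with $r\le m\le L-r$ lies in exactly $r$ windows, and every other bond lies in fewer. We obtain

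$$
\sum_mg_m\mathcal J_m+\mathcal L_0^\dagger F_1\ge\frac v2G_0-6(v+J)(\mathcal N_-+w_L\mathcal N_+)+O(\lambda G_0), \tag{A3}
$$

where $\mathcal N_-=\sum_{m\le r}n_m$ and $\mathcal N_+=\sum_{m>L-r}n_m$. For the bonds near the ends, we used $\Pi_m\le n_m+n_{m+1}$ together with $w_m\le e$ on the left and $w_m\le e\,w_L$ on the right.

*The boundary correction.* A $2\times2$ determinant shows that $\pm\mathcal J_m\le\frac\Gamma2n_m+\frac{2J^2}\Gamma n_{m+1}$. Thus $j_m\ge\frac\Gamma2n_m-\beta n_{m+1}$, with $\beta=\Gamma+2J^2/\Gamma$. Define $b_{L-r}=0$ and $\frac\Gamma2b_m=1+\beta b_{m-1}$, and set

$$
S_+=\sum_{m=L-r+1}^{L-1}b_m\sum_{k>m}n_k .
$$

Then $\mathcal L_0^\dagger S_+=\sum_mb_mj_m\ge\mathcal N_+-(1+\beta b_{L-1})n_L$. Its mirror image $S_-$ satisfies $\mathcal L_0^\dagger S_-\ge\mathcal N_--(1+\beta b_{L-1})n_1$. Let

$$
F_2=6(v+J)(S_-+w_LS_+),\qquad \tilde F=F_0-2\sinh\lambda\,(F_1+F_2)+Kw_L .
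$$

Equations (A2) and (A3) imply

$$
\mathcal L_0^\dagger\tilde F\le-v\lambda G_0+O(\lambda^2G_0)+O(\lambda n_1)+O(\lambda w_Ln_L). \tag{A4}
$$

*The loss terms.* Put $\mu=2\gamma(1-e^{-2\lambda})\ge2\gamma\lambda$. No $C_x$ acts on site $1$ or site $L$, so

$$
\begin{aligned}
\mathcal L_b^\dagger F_0&=-\mu n_1F_0, &\qquad \pm\mathcal L_b^\dagger F_1&\le\mu Mn_1F_0,\\
\mathcal L_b^\dagger w_L&=-\mu(n_1+n_L)w_L, &\qquad \mathcal L_b^\dagger F_2&=O(n_1)+O\big((n_1+n_L)w_L\big).
\end{aligned}
$$

Also $w_m\ge e^{-\lambda m}$, which gives $F_0\ge1/(6\lambda)$. If $2M\sinh\lambda\le1/2$, adding the loss terms to Eq. (A4) yields

$$
\mathcal L^\dagger\tilde F\le-v\lambda G_0+O(\lambda^2G_0)-\frac\gamma6n_1+O(\lambda n_1)-2K\gamma\lambda(n_1+n_L)w_L+O\big(\lambda(n_1+n_L)w_L\big).
$$

We first choose $K$ large and then $\lambda$ small. This gives $\mathcal L^\dagger\tilde F\le-\alpha G$ with $\alpha=v\lambda/2$. The operator $F=\tilde F-\langle\mathrm{vac}|\tilde F|\mathrm{vac}\rangle$ obeys the same inequality and annihilates the vacuum.

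*The upper bound on $F$.* Each summand of $\tilde F$ has the form $w_xO$, where $O$ is conserving, uniformly bounded, and commutes with $w_x$. It is supported on the sites $1,\dots,y$ for some $y$ with $0\le y-x\le r$. Each $y$ is needed at most five times.

Let $\chi_y$ project onto the configurations with at least one particle on the sites $1,\dots,y$. After its vacuum value is subtracted, the summand vanishes where $\chi_y=0$. It is therefore at most $2\|O\|w_x\chi_y\le2e\|O\|w_y\chi_y$. Hence $F\le\mathrm{const}\sum_yw_y\chi_y$.

Fix a configuration with $\chi_y=1$. If site $y$ is occupied, let $m$ be the right end of its run of occupied sites. Otherwise, let $m$ be the last occupied site before $y$. In both cases $w_y=e^{-\lambda|y-m|}w_m$, and $w_m$ is one of the terms of $G$. Summing the geometric series gives

$$
\sum_yw_y\chi_y\le\frac{2}{1-e^{-\lambda}}\,G .
$$

This proves $F\le K_1G$. ∎

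## Appendix B: General phase at strong dissipation

We prove Lemma 1 in case (ii). Let $R=\lceil144/\sin^2\theta\rceil$ and $q=R+1$. For a fixed window, define

$$
\mathcal T_d=\sum_{k=x+2}^{x+r-R}T_{k,k+d}\quad(1\le d<R),\qquad Q=\sum_{m=x+1}^{x+r}(\Pi_m-X_m).
$$

We write $\simeq$ for equality up to $O(B)$, with a constant depending only on $R$. By Eq. (8), shifting the summation range of $\mathcal T_d$ within the window produces only such an error. With $\mathcal D^\dagger=\sum_m\mathcal D_m^\dagger$, Eq. (6) gives

$$
\frac{\mathcal D^\dagger\mathcal T_1}{2\Gamma}\simeq\mathcal T_2-\mathcal T_1+2Q,\qquad
\frac{\mathcal D^\dagger\mathcal T_d}{2\Gamma}\simeq\mathcal T_{d+1}-2\mathcal T_d+\mathcal T_{d-1}\quad(2\le d\le R-2).
$$

Summing twice, we find

$$
\mathcal T_n-\mathcal T_1+2(n-1)Q\simeq\frac1{2\Gamma}\mathcal D^\dagger\sum_{d<n}(n-d)\mathcal T_d .
$$

We multiply by $R-n$ and sum over $1\le n<R$:

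$$
\sum_{n=1}^{R-1}(R-n)\mathcal T_n-\binom R2\mathcal T_1+2\binom R3Q\simeq2\binom R3\mathcal D^\dagger C', \tag{B1}
$$

where

$$
C'=\frac1{4\Gamma}\sum_{d=1}^{R-2}u_d\,\mathcal T_d,\qquad u_d=\binom{R-d+1}{3}\Big/\binom R3\le1 .
$$

On a block of $R$ sites, positivity of $(\sum_k s_k)^\dagger(\sum_k s_k)$ gives $\sum_{k<l}T_{k,l}\ge-R$. The left side annihilates the empty and the filled block, so it is also at least $-R\sum_m\Pi_m$, summed over the block. Adding the blocks that start at $x+2,\dots,x+r-R$ gives

$$
\sum_n(R-n)\mathcal T_n\ge-R^2P+O(B).
$$

Together with $\mathcal T_1\le P$, Eq. (B1) implies $Q-\mathcal D^\dagger C'\le9P/R+O(B)$.

At most six terms of $H$ fail to commute with $T_{k,k+d}$, so $\|[H,T_{k,k+d}]\|\le12\Lambda$. This commutator is supported on $d+2\le R$ bonds. Equation (8) then gives $\pm i[H,C']\le3R^2(\Lambda/\Gamma)P$. Under condition (ii) with $K_*=48\cdot145^2$, we conclude that

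$$
Q-\mathcal L_0^\dagger C'\le\tfrac18\sin^2\theta\;P+O(B). \tag{B2}
$$

In the eigenbasis of $X_m$, one has $\pm Y_m\le\frac12\sin\theta\,\Pi_m+(\Pi_m-X_m)/\sin\theta$. Therefore

$$
\mathcal J_m\ge\frac{J\sin\theta}{2}\Pi_m-\frac{2J}{\sin\theta}(\Pi_m-X_m).
$$

Combining this with Eq. (B2) proves Eq. (9), with $C_x=2JC'/\sin\theta$ and $v=J\sin\theta/4$. ∎

## Appendix C: Real coefficients $a=\pm1$

Reference [4] uses $D_m=(c_m^\dagger+ac_{m+\ell}^\dagger)(c_m-ac_{m+\ell})$ with $a=\pm1$. Consider one particle in the clean chain, with $(\ell,a)=(1,\pm1)$ or $(2,1)$. Between jumps, the wave function evolves under the contraction semigroup generated by

$$
\mathsf A=-iH-\gamma(n_1+n_L)-\Gamma\sum_m|\phi_m\rangle\langle\phi_m|,\qquad|\phi_m\rangle=|m\rangle-a|m+\ell\rangle .
$$

Take the normalized state $\psi_m\propto a^m\varphi(m/L)$, where $\varphi$ is a fixed nonzero smooth function supported in $[1/4,3/4]$. For large $L$, the operator $\mathsf A-2iJa$ acts on $\psi$ through second differences of $\varphi$. Thus $\|(\mathsf A-2iJa)\psi\|\le K_2/L^2$ for a constant $K_2$.

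Duhamel's formula gives $\|e^{t\mathsf A}\psi\|\ge1-K_2t/L^2$. Since $N(t)\ge\|e^{t\mathsf A}\psi\|^2$, we obtain

$$
T_c\ge\frac{L^2}{2K_2}.
$$

These three choices therefore have $z\ge2$ for the worst initial state. The exponents $1.9$ and $1.55$, fitted in Ref. [4] for a particle started at the center, cannot hold asymptotically for all initial states.
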